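# Local limits of random transposition factorizations in high genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a uniform transitive factorization of a permutation of size $n$ into transpositions, with genus proportional to $n$. For every limiting cycle type, we prove that the associated edge-labelled graph and the trajectories of its points converge locally, and we identify the limit. For the identity, this gives the local limit of connected Hurwitz maps of high genus. We also show that the partial products have a positive proportion of points in long cycles exactly during an explicit time window. The proof encodes the factorization by a diagram whose pendant trees follow, to first order, a Poisson intensity. The local structure is then recovered from these trees.

## 1. Introduction

### 1.1. Background and informal description of the results

Let $\sigma\in\mathfrak S_n$ have $\ell$ cycles. A *genus $g$ factorization* of $\sigma$ is a sequence $(\tau_1,\dots,\tau_m)$ of
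$$m=n+\ell+2g-2$$
transpositions whose product is $\sigma$ and which generate a transitive group. These objects encode branched covers of the sphere and are counted by Hurwitz numbers. Viewing each $\tau_i$ as an edge gives a connected multigraph on $\{1,\dots,n\}$. Ordering the edges around each vertex by their indices turns it into a map of genus $g$, called a *Hurwitz map* [DPS14].

When $\sigma$ is an $n$-cycle and $g=0$, this graph is a tree. Féray and Kortchemski [FK18] found the local limit of the factorization in this case. Their idea is to forget the vertex labels, which leaves a Poisson tree with uniform edge labels, and then to recover the trajectories by a local exploration. Factorizations of the $n$-cycle in fixed genus are studied in [FLT21].

We are interested in the *high genus* regime, where $g$ is proportional to $n$. Local limits in this regime are known for one-face maps [ACCR13], and, by work of Budzinski and Louf, for triangulations [BL21] and bipartite maps [BL22]. For factorizations of the identity, Chapuy, Louf and Walsh [CLW24] analysed the model without the transitivity condition. They showed that its components all have $o(n)$ vertices, and left the study of connected Hurwitz maps of high genus as an open problem [CLW24, Section 1.3]. The recent estimates of Louf and Teyssier [LT26] concern the different range $2g/n-\log n\to\infty$.

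In this paper we determine the local limit of the connected model in high genus, for the identity and for every other cycle type. The limit is planar. It is in general not a tree: for the identity, every trajectory is a closed walk. We therefore apply the idea of [FK18] to another encoding, the diagram recording how the cycles of the partial products merge and split.

*Conventions.* Permutations are multiplied from left to right. "With high probability" (w.h.p.) means with probability tending to $1$, and $\|\cdot\|$ is the norm of $L^2[0,1]$. For a Laurent series $f$, we write $[f]_{>0}$ and $[f]_{<0}$ for its parts with positive and negative exponents.

### 1.2. Main result: local convergence of the factorization graph

Let $\sigma_n\in\mathfrak S_n$ have $n\nu_k^{(n)}$ cycles of length $k$, and let $g=g_n$. We assume throughout that
$$\nu^{(n)}_k\to\nu_k\quad(k\ge1),\qquad g/n\to\theta\in(0,\infty).\tag{1.1}$$
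We allow $\nu_\infty:=1-\sum_kk\nu_k$ to be positive. Note that $m/n\to\alpha:=1+\sum_k\nu_k+2\theta$.

Take a uniform genus $g$ factorization of $\sigma_n$. Independently, let $s_1<\dots<s_m$ be the order statistics of $m$ uniform variables in $[0,1]$. Let $\mathscr G_n$ be the graph of the factorization, where the edge $\tau_i$ has label $s_i$. Let $\pi^{(n)}_t$ be the product of the transpositions with label at most $t$.

In a rooted graph, the ball $B_R$ is formed by the edges having an endpoint at distance less than $R$ from the root. Rooted labelled graphs converge *locally* if each ball eventually stabilizes and its labels converge.

A *shape* is a finite connected rooted loopless multigraph with totally ordered edges, up to isomorphism. Suppose that it has $v$ vertices and $j$ edges, and that the product of its edges has cycle lengths $k_1,\dots,k_r$. It is *planar* if $v-j+r=2$, that is, if its Hurwitz map has genus $0$.

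We now introduce the parameters of the limit. For $\beta>0$, set
$$z_+=\frac{\beta}{1-e^{-\beta}},\qquad z_-=\frac{\beta}{e^\beta-1},\qquad \Delta f=\frac{f(z_+)-f(z_-)}{\beta}.$$
Then $z_-<1<z_+$ and $z_+-z_-=\log(z_+/z_-)=\beta$. The function $W(z)=ze^{-z}$ takes the same value $W_*$ at $z_-$ and $z_+$. Put
$$E_k=[W^{-k}]_{<0},\qquad p_k=-\frac{k\nu_k}{\Delta E_k}\ge0,\qquad b=\sum_kp_kE_k,\qquad c=[z^{-1}]\,b .$$
We choose $\beta$ so that
$$\tfrac\beta2\coth\tfrac\beta2+c=\alpha.\tag{1.2}$$
We shall see that there is exactly one solution. Next, let
$$u(z)=z+b(z)+c,\qquad V=u(z_+)-u,\qquad \Lambda=\log(W/W_*),\qquad T=1-\Lambda/V.$$
The function $T$ is a decreasing bijection from $(z_-,z_+)$ onto an interval $(t_1,t_2)$, with $0<t_1<t_2\le1$ (Lemma 2.2). Finally, with $\omega_t(z)=z\exp\big(-t(z+c)+(1-t)b(z)\big)$, define
$$C_k(t)=\Delta\,[\omega_t^k]_{>0},\qquad Z_k(t)=-\tfrac1k\,[z^{-1}]\,(1+b')\,\omega_t^k .$$

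For a rooted labelled graph $\mathscr G$, let $\mathscr G\{t\}$ be the cluster of the root when each edge is kept independently with probability $t$.

**Theorem 1.1.** *Assume (1.1).*

*(i) There is a random connected, locally finite, rooted labelled graph $\mathscr G$, unique in law, with the following property. For $0<t<t_1$, the cluster $\mathscr G\{t\}$ is almost surely finite and planar. For every planar shape $H$ with $j$ edges and cycle lengths $k_1,\dots,k_r$,*
$$\mathbb P\big(\mathscr G\{t\}\text{ has shape }H\big)=\frac{t^j}{j!}\sum_{i=1}^rC_{k_i}(t)\prod_{l\ne i}Z_{k_l}(t),\tag{1.3}$$
*and, given the shape, the labels are uniform order statistics in $[0,1]$.*

*(ii) For every bounded function $F$ which is continuous for the local topology,*
$$\frac1n\sum_{v=1}^nF(\mathscr G_n,v)\longrightarrow\mathbb E[F(\mathscr G)]\quad\text{in probability.}$$

The law of the balls of $\mathscr G$ is obtained from (1.3) by analytic continuation to $t=1$; see Lemma 4.3.

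The proof has three steps. We first forget the vertex labels and decompose the resulting diagram into a core and pendant trees (Section 2). We then prove a law of large numbers for these trees (Section 3). It describes the edges with label smaller than $t_1$, because the core is negligible before that time. Finally, Hurwitz moves show that these edges form a percolated copy of the whole graph, which is enough to recover its local structure (Section 4).

### 1.3. Combinatorial consequences

The *trajectory* of a vertex is the walk explored in [FK18]. It first crosses the incident edge of smallest label. It then repeatedly crosses the incident edge whose label is the smallest one above the last label used, and stops when there is none. In $\mathscr G_n$, the position at time $t$ of the trajectory of $v$ is $\pi^{(n)}_t(v)$.

**Corollary 1.2.**

*(i) Let $H$ be a shape with $j$ edges. The mean number of rooted subgraphs of $\mathscr G$ with shape $H$ is $\frac1{j!}\sum_iC_{k_i}(0)\prod_{l\neq i}Z_{k_l}(0)$ if $H$ is planar, and $0$ otherwise. In particular, $\mathscr G$ is planar.*

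*(ii) The root degree $D$ satisfies $\mathbb E[(1-t)^D]=C_1(t)$ for $t\in[0,1]$.*

*(iii) Almost surely, all trajectories in $\mathscr G$ are finite. When $\mathscr G_n$ is rooted uniformly, the trajectories of the vertices of $B_R$ converge in distribution, jointly with the graph, for every $R$.*

Our second theorem concerns the partial products. Let $z_*=T^{-1}$. Set $\gamma(t)=V(z_*(t))/\beta$ on $(t_1,t_2)$, and $\gamma=0$ elsewhere.

**Theorem 1.3.** *Fix $t\in[0,1)$ and $\delta>0$. For every large enough $K$, w.h.p. the proportion of points lying in cycles of $\pi^{(n)}_t$ longer than $K$ is within $\delta$ of $\gamma(t)$.*

**Example 1.4.** For the identity, $b(z)=c/z$ with $c=\big(\frac{\beta/2}{\sinh(\beta/2)}\big)^2$, and
$$2+2\theta=\frac\beta2\coth\frac\beta2+\Big(\frac{\beta/2}{\sinh(\beta/2)}\Big)^2,\qquad t_1=1-t_2=\frac1\beta-\frac1{e^\beta-1}.$$
The partial products thus undergo two phase transitions, whereas the unconditioned transposition walk has one [BD06].

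### 1.4. A conjecture

Our argument requires $\theta>0$, and it does not give the lengths of the long cycles. Schramm's theorem for the unconditioned walk [Sch05] suggests the following.

**Conjecture 1.5.** *For $t\in(t_1,t_2)$, the ranked cycle lengths of $\pi^{(n)}_t$, divided by $n\gamma(t)$, converge to the Poisson–Dirichlet law with parameter $1$.*

## 2. Forgetting the vertex labels

In this section we encode factorizations by diagrams and compute the generating series of their pendant trees.

| Notation | Meaning |
|---|---|
| $\Gamma_n$, $M$, $h_n$ | the random diagram, its unnormalized law, and the total mass |
| $d(\mathfrak t)$, $v(\mathfrak t)$ | the charge and the number of sources of a pendant tree $\mathfrak t$ |
| $\mathsf M_t$ | the weighted measure on pendant trees rooted at time $t$ |
| $L(t)$ | the total length of the core strands at time $t$ |
| $\xi$ | the limiting intensity of pendant trees |

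### 2.1. Diagrams

A *diagram* is a finite graph drawn over the time interval $[0,1]$. Its edges, called *strands*, run forward in time and have positive integer lengths. Its leaves are *sources*, at time $0$ and of length $1$, and *sinks*, at time $1$. The other vertices, called *nodes*, have distinct times. A node either merges an ordered pair of strands or splits a strand into an ordered pair, and it preserves the total length.

A strand is *inner* if it meets no source and no sink. We give diagrams the measure
$$M=2^{-\#\text{nodes}}\prod_{\text{inner strands}}\text{length}\ \times\ \text{Lebesgue measure on the node times}.$$

Orient each transposition of the factorization uniformly at random. An oriented transposition $(a,a')$ either merges the cycles of $a$ and $a'$, or splits a cycle into one containing $a$ and one containing $a'$. The cycles of the $\pi_t^{(n)}$ therefore form a diagram $\Gamma_n$. It is connected, it has $n$ sources, its sinks are the cycles of $\sigma_n$, and its cycle rank is $(m-n-\ell)/2+1=g$. Let $h_n$ be the $M$-mass of the diagrams with these four properties.

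Each inner strand has an entry point and an exit point. These are the points of its cycle moved by the transpositions which create it and destroy it; if $(a,a')$ has both its points in the cycle, we take $a$. The *twist* of a strand of length $k$ is the element of $\mathbb Z/k\mathbb Z$ leading from the entry point to the exit point along the cycle.

The next lemma is a version of the tropical formula of [CJM10], which iterates the cut-and-join analysis of [GJ97].

**Lemma 2.1.** *The law of $\Gamma_n$ is $M/h_n$. Given $\Gamma_n$, the twists are independent and uniform. The diagram and its twists determine $\mathscr G_n$ up to vertex labels.*

*Proof.* Given a diagram with twists, take one point for each source and read the nodes chronologically. At a merge, the two twists determine $a$ and $a'$. At a split, the twist determines $a$, and the two outgoing lengths determine $a'$. This is a bijection between connected diagrams with twists and oriented transitive factorizations, with their times, up to conjugation. Conjugation acts freely on the latter, so the uniform law passes to the quotient. $\square$

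### 2.2. The core and its pendant trees

The *core* of a diagram is what remains after repeatedly deleting leaves. A node of the core is a *branch node* if its three strands are in the core. Otherwise it carries a *pendant tree* $\mathfrak t$, and its time is the *root time* of $\mathfrak t$.

Suppose that the root strand of $\mathfrak t$ has length $k$. The *charge* $d(\mathfrak t)$ is $k$ if this strand ends at the root, and $-k$ if it starts there. It equals the number $v(\mathfrak t)$ of sources minus the total length of the sinks. The *size* of $\mathfrak t$ is the sum of these two quantities. The total length of the core strands at time $t$ is
$$L(t)=\sum_{\mathfrak t\text{ rooted before }t}d(\mathfrak t).$$

Let $M_t$ be the measure $M$ on pendant trees with root time $t$. It includes the length of the root strand when this strand is inner. The measure of a diagram is the product of the measures of its tree components, those of its pendant trees, and a core weight.

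We compute the core weight chronologically, counting the length of a core strand when it ends. The possible moves are the following.

* At a branch node, an ordered pair of strands of lengths $i,j$ merges, with weight $ij/2$. Alternatively, a strand of length $i$ splits, with weight $i/2$ for each ordered pair of lengths. The total weight is $\binom L2$.
* A tree of charge $k>0$ is *absorbed* by a strand of length $i$, with weight $i$. Alternatively, its root strand splits into two core strands, with weight $1/2$ for each ordered pair of lengths.
* A tree of charge $-k<0$ is *emitted* by a strand of length $i>k$, with weight $i$. Alternatively, an ordered pair of core strands with $i+j=k$ merges into its root strand, with weight $ij/2$.

In the last two items, the second alternative is called a *turn*.

### 2.3. The parameters

Set $x=e^{-c}$, $q(z)=-zb'(z)$, and
$$w(z,t)=W(z)e^{(1-t)u(z)}=\omega_t(z)/x,\qquad J(z,t)=z\partial_z\log w=1-tz-(1-t)q(z).$$
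The series $q$ has nonnegative coefficients in $1/z$. Hence $J$ is concave in $\log z$, strictly so if $t>0$. Let $I_t$ be the interval $\{z>z_-:J(z,t)>0\}$, and let $w_*(t)=w(z_+,t)$. We shall also use
$$\Phi(z,t)=\log\frac{w(z,t)}{w_*(t)}=\Lambda(z)-(1-t)V(z),$$
which equals $(t-T(z))V(z)$ on $(z_-,z_+)$.

**Lemma 2.2.** *Equation (1.2) has a solution. For any solution, the following hold.*

*(i) $p_k=O(W_*^k)$, $b(z_-)<\infty$, $V(z_-)=\beta\nu_\infty$ and $q(1)<1$.*

*(ii) $T$ is a decreasing bijection onto an interval $(t_1,t_2)$ with $0<t_1<t_2\le1$, and $t_2=1$ if $\nu_\infty>0$. On this interval, $z_*(t)\in I_t$, $w(z_*(t),t)=w_*(t)$ and $J\dot z_*/z_*=-V$.*

*(iii) $\int_{z_-}^{z_+}V\Lambda'\,dz=2\theta\beta$.*

*Proof.* We have $E_k=\sum_{i<k}k^iz^{i-k}/i!$, and therefore
$$zE_k'+k(1-z)E_k=-\frac{k^k}{(k-1)!}.\tag{2.1}$$
Put $D_k=E_k(z_-)-E_k(z_+)$, so that $p_k=\beta k\nu_k/D_k$. Multiplying (2.1) by $W^k/z$ and integrating gives
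$$W_*^kD_k=\frac{k^k}{(k-1)!}\int_{z_-}^{z_+}W^k\frac{dz}z\ \xrightarrow[k\to\infty]{}\ 1,\tag{2.2}$$
by the law of large numbers for Gamma variables. It follows that
$$c=\sum_k\nu_k\,\beta\Big/\int_{z_-}^{z_+}(W/W_*)^k\frac{dz}z .$$
The coefficient of $\nu_k$ lies in $(0,1]$ and tends to $1$ as $\beta\to0$. So the left side of (1.2) is continuous, with limits $1+\sum\nu_k$ at $0$ and $+\infty$ at infinity. This gives a solution.

(i) The first claim follows from (2.2). The next two follow from $\sum p_kD_k=\beta(1-\nu_\infty)$ and $E_k(z_+)\le e^{-\beta}E_k(z_-)$. Since $z_+z_-<1$, we have $z_-^{-i}-z_+^{-i}>2\sinh(i\beta/2)>i\beta$ for $i\geq1$. Thus $D_k>\beta|E_k'(1)|$, whence $q(1)<1$.

(ii) The function $V$ is concave, with $V(z_-)\geq0=V(z_+)$ and $V'(z_+)<0$. So $V>0$ and $T<1$ on $(z_-,z_+)$. For every $t\le1$ we have $\Phi(z_-,t)\le0=\Phi(z_+,t)$. The function $\Phi(\cdot,0)$ is convex in $\log z$ and not constant. It is therefore negative inside the interval, which means that $T>0$.

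Now let $t=T(z)$, so that $\Phi(z,t)=0$. By the mean value theorem, $J(\cdot,t)$ is nonnegative somewhere on each side of $z$. Strict concavity gives $J(z,t)>0$. Differentiating $\Phi(z,T(z))=0$ gives $J/z+VT'=0$, so $T$ is decreasing and $J\dot z_*/z_*=-V$.

By l'Hôpital's rule $J(z_+,t_1)=0$, whereas $J(z_+,0)>0$. Hence $t_1>0$. If $\nu_\infty>0$, then $T(z_-)=1$.

(iii) As $\Lambda(z_\pm)=0$, the integral equals $-\int z\Lambda'-\int b\Lambda'$. Using $\Lambda'=(1-z)/z$ and (2.1), this is
$$\beta\Big(\frac{z_++z_-}2-1\Big)-\beta\Big(\sum_k\nu_k-c\Big),$$
which is $2\theta\beta$ by (1.2). $\square$

From now on we fix a solution $\beta$. Its uniqueness is proved in Section 5.

### 2.4. Generating series of trees

Let $\mathsf M_t$ be $M_t$ with an extra factor $x$ for each source and $p_k$ for each sink of length $k$. Let $U_d(t)$ be the $\mathsf M_t$-mass of the trees of charge $d$, with $U_0=0$. Removing the node next to the root gives, for $k\ge1$,
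$$U_k(t)=x\mathbf 1_{k=1}+\frac k2\int_0^t\sum_{i+j=k}U_iU_j,\qquad U_{-k}(t)=p_k+\frac k2\int_t^1\sum_{i+j=-k}U_iU_j.\tag{2.3}$$

We also consider trees with one extra *marked leaf* at a given time $s$. For $e>0$, it acts as a source of length $e$, and for $e<0$ as a sink of length $-e$. In both cases its weight is $1$. Let $R_d^{e,s}(t)$ be the mass of such trees with charge $d$ and root time $t$. These masses solve the linearization of (2.3), with inhomogeneous term $\mathbf 1_{d=e}\mathbf 1_{e(t-s)>0}$.

System (2.3) is a complex Burgers equation with data at both ends of the time interval, as in [Mat94]. We solve it by characteristics.

**Lemma 2.3.** *Let $(p_k)$ be any nonnegative sequence with $p_k=O(W_*^k)$ and $q(1)<1$, where $b,c,x,u,q,w,J,I_t$ are defined from $(p_k)$ as above. For $z\in I_t$, and $t\ne s$ in the second identity,*
$$\sum_dU_d(t)\,w(z,t)^d=u(z),\qquad\sum_dR^{e,s}_d(t)\,w(z,t)^d=\frac{z\psi'(z)}{J(z,t)}.$$
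*Here $|e|\psi=[w(\cdot,s)^e]_{>0}$ if $t>s$, and $|e|\psi=-[w(\cdot,s)^e]_{<0}$ if $t<s$. Moreover $x^kU_{-k}(t)=Z_k(t)$.*

*Proof.* We vary the source weight. For $a\in[0,1]$, set
$$b_a=\sum_kp_k[z^{-k}e^{kaz}]_{<0},\qquad c_a=a[z^{-1}]b_a,\qquad u_a=az+b_a+c_a,$$
$$w_a=ze^{-az+(1-t)u_a},\qquad x_a=ae^{-c_a},\qquad f_d(t)=\frac1{2\pi i}\oint_{|z|=1}u_a\,w_a^{-d}\,\frac{dw_a}{w_a}.$$
Since $p_k=O(W_*^k)$ and $W_*<1/e$, these quantities are analytic in $a$ near $[0,1]$. Also $a\,\partial_ac_a\le\sum p_kk^k/(k-1)!=q(1)<1$. So $a\mapsto x_a$ has an analytic inverse along $[0,x]$.

*Small $a$.* For $R$ large and $a$ small, $w_a$ is univalent and close to $z$ in ratio on $R\le|z|\le1/(Ra)$, and $u_a$ is bounded there. The $f_d$ are thus the Laurent coefficients of $u_a$ in the variable $w=w_a$. For $k\ge1$, they satisfy $|f_k|\le(Ca)^k$ and $|f_{-k}|\le C^k$.

Since $\partial_t\log w_a=-u_a$ at fixed $z$, any function $f$ of $z$ alone satisfies
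$$\partial_tf=u_a\,w\partial_wf\tag{2.4}$$
in the variables $(w,t)$. A direct computation gives $f_0=0$. At $t=0$, we have $u_a=x_aw+O(1)$ near infinity. At $t=1$, each function $[w_a^{-k}]_{<0}-w_a^{-k}$ is holomorphic at $z=0$, so $f_{-k}(1)=p_k$. Hence $(f_d)$ solves (2.3) with source weight $x_a$.

The coefficient of $x_a^v$ in $f_d$ vanishes unless $v\ge\max(0,d)$. So (2.3) determines these coefficients by induction on $2v-d$. They are therefore the coefficients of the tree series $U_d$.

*Continuation to $a=1$.* The tree series has nonnegative coefficients and continues analytically along $[0,x]$. By Pringsheim's theorem, it converges at $x$, and $U_d=f_d$ for $a=1$. An integration by parts in $f_{-k}$ gives $x^kU_{-k}=Z_k$.

*Summation over $d$.* On the annulus $|z|\in I_t$, we have $\operatorname{Re}J(z,t)\ge J(|z|,t)>0$. So $\log w$ is an injective function of $\log z$ on the corresponding strip. Thus $w$ is univalent on the annulus, and it sends circles to starlike curves around $0$.

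By Cauchy's formula, $\sum_{d>0}U_dw^d$ extends holomorphically inside each of these curves, $\sum_{d<0}U_dw^d$ extends outside, and the two extensions add up to $u$. By Pringsheim's theorem again, both series converge on $w(I_t,t)$.

*Marked leaves.* Define $\psi$ using $w_a$, and let $r=w\partial_w\psi$. By (2.4), $\partial_tr=w\partial_w(u_ar)$ for $t\neq s$, and $r$ jumps by $\operatorname{sgn}(e)w^e$ at $t=s$. The function $\psi$ used for $t>s$ is holomorphic at $0$, so it contributes no negative power of $w$ at $t=1$. The one used for $t<s$ is holomorphic at infinity, so it contributes no positive power at $t=0$.

Thus the coefficients of $r$ solve the linearized system. The three steps above apply to them, the induction now starting from $2v-d=-|e|$. $\square$

### 2.5. The limiting intensity

Define a measure on pendant trees with arbitrary root time by
$$\xi(d\mathfrak t)=\gamma(t)\,w_*(t)^{d(\mathfrak t)}\,\mathsf M_t(d\mathfrak t)\,dt.$$
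By Lemma 2.2(ii), $\gamma\,dt=-J\,dz_*/(\beta z_*)$. So for $s<t_1$ or $s=1$, Lemma 2.3 gives
$$\int\gamma(t)\sum_dR_d^{e,s}(t)\,w_*(t)^d\,dt=\Delta\psi.\tag{2.5}$$

**Lemma 2.4.** *We have $\int v\,d\xi=1$. The number of sinks of length $k$ has $\xi$-integral $\nu_k$. For $t<1$, the integral of the charge over the trees rooted before $t$ is $\gamma(t)$.*

*Proof.* Apply (2.5) with $(e,s)=(1,0)$, where $\psi=z/x$, and multiply by $x$. Then apply it with $(e,s)=(-k,1)$, where $\psi=-E_k/k$, and multiply by $p_k$. For the last claim, differentiate the first identity of Lemma 2.3 in $z$. On $(t_1,t_2)$ this yields $\gamma\sum_ddU_dw_*^d=\gamma z_*u'(z_*)/J=\dot\gamma$. $\square$

## 3. A law of large numbers for the pendant trees

We show here that the pendant trees are distributed according to $n\xi$, to first order.

Short core strands are awkward to count, so we first remove them. Fix an integer $K\ge1$. Call a core strand *thin* if it has length at most $K$ and ends after time $1/K$. To *cut* a thin strand of length $k$, replace it by two strands:

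* the first leaves its initial node and ends at a new sink;
* the second enters its final node, and is formed by merging $k$ new sources one by one, at uniform ordered times in $(0,1/K)$.

Starting from $\Gamma_n$, cut a thin strand chosen by some fixed rule, recompute the core, and repeat until no thin strand is left. Let $N$ be the number of cuts and $\Gamma'_n$ the resulting diagram. Let $L$ be its core length, so that $0\le L\le n$. Let $\xi_n$ be the counting measure of its pendant trees.

**Proposition 3.1.** *For every $K$, $N/n\to0$ in probability. Let $\delta>0$, and let $A$ be a Borel set of trees of bounded size, with root times in a compact subset of $(t_1,t_2)$. For every large enough $K$, w.h.p.*
$$\|L/n-\gamma\|\le\delta\qquad\text{and}\qquad|\xi_n(A)/n-\xi(A)|\le\delta .$$

### 3.1. A variational inequality

A *test path* is a Lipschitz function $z:[0,1]\to(z_-,z_+)$ with $z(t)\in I_t$ for all $t$. For such a path, put
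$$\rho_z(t)=J(z(t),t)\frac{\dot z(t)}{z(t)}=u(z(t))+\frac d{dt}\log w(z(t),t).\tag{3.1}$$

**Lemma 3.2.** *We have $\beta\|\gamma\|^2=4\theta$. For every bounded $f\ge0$ with $\|f\|>0$, there are test paths $z_\eta$ such that*
$$\limsup_{\eta\to0}\int_0^1f\rho_{z_\eta}\le-4\theta\,\frac{\|f\|}{\|\gamma\|}.$$
*The inequality is strict unless $f$ is proportional to $\gamma$. If $f=\gamma$, then $z_\eta\to z_*$ locally uniformly on $(t_1,t_2)$.*

*Proof.* Set $\mathcal A=4\theta\beta$. On $[z_-,z_+]\times[0,1]$, consider the continuous function
$$S(z,t)=2\int_z^{z_+}V(y)J(y,t)\frac{dy}y.$$
Since $\partial_tJ=zV'$, we have $\partial_tS=-V^2$. Along a path $z(t)$, therefore,
$$\frac{dS}{dt}=-2V\rho_z-V^2.\tag{3.2}$$

By Lemma 2.2, $S(z_-,t)\ge S(z_-,1)=\mathcal A$, with equality at $t=t_2$. Along $z_*$ we have $\rho=-V$, so $S$ increases from $0$ to $\mathcal A$ at speed $V^2=\beta^2\gamma^2$. This proves the first claim, and gives $\sqrt{\mathcal A}=4\theta/\|\gamma\|$.

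The interval $I_t\cap(z_-,z_+)$ is nonempty, because $q(1)<1$. The function $S(\cdot,t)$ has negative derivative on this interval and is nondecreasing outside it. So it takes each value of $(0,\mathcal A)$ exactly once on the interval. Let $y(t)=\mathcal A\int_0^tf^2/\|f\|^2$, and define the test path $z_\eta$ by
$$S(z_\eta(t),t)=y_\eta(t):=\eta+(1-2\eta/\mathcal A)\,y(t).$$
By (3.2),
$$-\int f\rho_{z_\eta}=\int f\,\frac{\dot y_\eta+V^2}{2V}=\sqrt{\mathcal A-2\eta}\,\|f\|+\int f\,\frac{(\sqrt{\dot y_\eta}-V)^2}{2V}.\tag{3.3}$$
This proves the inequality. Let $(t',t'')$ be the interval on which $0<y<\mathcal A$. On this interval, $z_\eta$ converges locally uniformly to the path $z_0$ defined by $S=y$. When $f=\gamma$, we have $z_0=z_*$.

Suppose now that equality holds. Fatou's lemma in (3.3) gives $\dot y=V(z_0)^2$ almost everywhere on $\{f>0\}$, while $\dot y=0$ almost everywhere else. Hence
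$$\frac d{dt}\Phi(z_0(t),t)=\rho_{z_0}+V=\frac{V^2-\dot y}{2V}\ge0.$$

For $z\in(z_-,z_+)$, the function $S(z,\cdot)$ is decreasing and $0<S(z,T(z))<\mathcal A$. Therefore $S=0$ implies $\Phi\geq0$, and $S=\mathcal A$ implies $\Phi\le0$. Both implications also hold at $z=z_\pm$.

So the nondecreasing function $\Phi(z_0(t),t)$ has a nonnegative limit at $t'$ and a nonpositive limit at $t''$. It must vanish. Then $z_0=z_*$, $(t',t'')=(t_1,t_2)$ and $\dot y=\beta^2\gamma^2$. Hence $f$ is proportional to $\gamma$. $\square$

The constant $\mathcal A$ plays the role of the instanton action in the physics literature on large genus expansions; see [MSW08].

### 3.2. A lower bound on the total mass

Put $\kappa=\log x+\sum_k\nu_k\log p_k+\nu_\infty\log W_*$. The series converges absolutely, by (2.2) and $\sum k\nu_k\le1$. Set
$$Q_n=\frac{(n^2\|\gamma\|^2/2)^{2g}}{(2g)!}\,e^{-n(4\theta+\kappa)}.$$

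**Lemma 3.3.** *We have $h_n\ge Q_ne^{-o(n)}$.*

*Proof.* Fix a small $\varepsilon>0$ and a window $[t',t'']\subset(t_1,t_2)$. Let $\xi^R$ be the restriction of $\xi$ to trees of size at most $R$ rooted in the window. Let $\mathcal P$ be a Poisson process with intensity $n\xi^R$. Set $n_0=n-\sum_{\mathcal P}v$, and let $\tilde L(t)$ be $n_0$ plus the total charge of the trees of $\mathcal P$ rooted before $t$.

Let $n\to\infty$ and then $R\to\infty$. By Lemma 2.4, $\tilde L/n$ converges in probability, uniformly on the window, to
$$\gamma(t)-\gamma(t')+\int_{\text{root time}\notin[t',t'']}v\,d\xi .$$
This is at least $\gamma(t)$, because $d\le v$. So for large $R$, w.h.p. $\tilde L\ge(1-\varepsilon)n\gamma$ on the window.

When $\nu_k>0$, the $\xi^R$-integral of the number of sinks of length $k$ is strictly less than $\nu_k$. So w.h.p. the sink lengths of $\mathcal P$ form a sub-multiset of the cycle lengths of $\sigma_n$. The remaining $\ell_0$ lengths add up to $\tilde L(t'')$. Given such a $\mathcal P$, we build diagrams in three steps.

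*Step 1.* Before time $t'$, merge $n_0$ sources one by one into a single *active* strand. This has mass at least $t_1^{n_0}/2$.

*Step 2.* During the window, the active strands absorb and emit the trees of $\mathcal P$. They also undergo $2g-2\lceil\sqrt n\rceil$ merges or splits among themselves, at arbitrary times. We only allow splits whose two parts have length at least $\sqrt n$.

There are then at most $\sqrt n$ active strands at any time. Indeed, credit each active strand with the length that it emits, add credits at a merge, and give the credit to one of the parts at a split. Length plus credit is at least $\sqrt n$ for each strand, and at most $n$ in total.

The available weight is thus at least $\tilde L-R\sqrt n$ for a tree, and at least $\binom{\tilde L}2-\tilde L\sqrt n$ for the other nodes. For large $n$, these bounds exceed $(1-2\varepsilon)n\gamma(t)$ and $(1-2\varepsilon)^2n^2\gamma(t)^2/2$ respectively.

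*Step 3.* Multiply all the node times so far by $1-\varepsilon$, which multiplies the mass by at least $(1-\varepsilon)^m$. In $(1-\varepsilon,1)$, use $2\lceil\sqrt n\rceil$ further merges and splits to reach a single active strand. This is possible because the number of active strands is odd. Then split this strand into the $\ell_0$ missing sinks, one at a time, with weight at least $2^{-\ell_0}\ell_0!$. After integration over their times, these last nodes have mass at least $(\varepsilon/2)^{\ell_0}e^{-o(n)}$.

The resulting diagrams are connected, have cycle rank $g$, and have the required sources and sinks. The active strands are those lying on a time-increasing path from the first active strand to the last one. So each diagram is produced $O(n^2)$ times.

Let $F(\mathfrak t)=x^{v}w_*(t)^{d}\prod_{\text{sinks}}p_k$, so that $n\gamma(t)M_t\,dt=n\xi/F$ where $F>0$. Integrating the tree factors over the admissible configurations $\mathcal P$ gives
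$$e^{n|\xi^R|}\,\mathbb E\Big[\prod_{\mathcal P}F^{-1};\ \mathcal P\text{ admissible}\Big]\ \ge\ \exp\Big(n\int(1-\log F)\,d\xi^R-o(n)\Big),$$
by the law of large numbers.

Now let the window increase to $(t_1,t_2)$, with $R\to\infty$. The limits of $n_0/n$ and $\ell_0/n$ tend to $0$. Lemmas 2.3 and 2.4, with an integration by parts in $\int\dot\gamma\log w_*$, give
$$|\xi|=u(z_+)\int\gamma-\beta\|\gamma\|^2,\qquad\int\log F\,d\xi=\kappa+u(z_+)\int\gamma.$$
So the trees contribute $e^{-n(4\theta+\kappa)}$ at exponential order. The other nodes of Step 2 contribute the first factor of $Q_n$. The remaining loss is $e^{-O(\varepsilon n)}$, and $\varepsilon$ is arbitrary. $\square$

### 3.3. An exponential moment bound

**Lemma 3.4.** *Fix a test path $z$ and a bounded measurable function $\phi$ supported on trees of bounded size. Set $\hat\phi(t)=\int(e^\phi-1)\,w(z(t),t)^{d}\,d\mathsf M_t$. There is a sequence $\varepsilon_K\to0$ such that, for all $K\geq1$, all $\lambda\ge0$ and every open ball $\mathcal U$ of $L^2[0,1]$,*
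$$\limsup_n\frac1n\log\mathbb E\big[e^{\lambda N+\xi_n(\phi)};\,L/n\in\mathcal U\big]\le4\theta\Big(1+\log\frac{\sup_{\mathcal U}\|f\|}{\|\gamma\|}\Big)+\sup_{f\in\mathcal U}\int f(\rho_z+\hat\phi)+\varepsilon_K .$$

*Proof.* The constants $C$ below may depend on all the fixed data, but not on $n$.

*Cuts.* A cut either lowers the cycle rank by one, or separates a component into two components which both contain a cycle. It follows that $N\le2g$.

Let $r$ be the number of components of $\Gamma_n'$ which are trees. It is at most the number of cuts of the first kind. It is also at most one plus the number of cuts of the second kind. Hence $2r\le N+1$. By Euler's formula, $\Gamma'_n$ has $N_{\rm b}=2(g-1-N+r)$ branch nodes.

The diagram $\Gamma_n$ is recovered from $\Gamma'_n$ and an unordered set of $N$ pairs of strands. Each cut changes $M$ by a bounded factor, once the new node times are integrated out. So, at the price of a factor $(Cn^2)^N/N!$, we may integrate over $\Gamma_n'$ with respect to $M$.

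*Weights of the leaves.* We use Lemma 2.3 with
$$p_k^{(n)}=\beta k\nu_k^{(n)}/D_k+n^{-1/10}\mathbf 1_{k\le K}$$
and the corresponding source weight $x^{(n)}$. These weights converge to $p_k$ and are $O(W_*^k)$ uniformly in $n$. So the associated series $b^{(n)}$ converge to $b$ locally uniformly on $|z|>z_-$.

Write $w_t=w(z(t),t)$. The test path stays in a compact subset of $\{z>z_-,\,J>0\}$. Therefore
$$\sum_dU^{(n)}_d(t)\,w_t^d\longrightarrow u(z(t))\quad\text{uniformly in }t.\tag{3.4}$$
Applying Lemma 2.3 at nearby points shows that the terms of this sum decay exponentially in $|d|$, uniformly in $t$ and in large $n$.

Since $\sum k\nu_k^{(n)}=1$, the series $\sum_k\nu_k^{(n)}|\log(k\nu_k^{(n)})|$ has uniformly small tails. With (2.2), this shows that the product of the leaf weights of $\Gamma_n'$ is at least $e^{n\kappa-o(n)}(Cn^{1/10})^{-N}$. We insert these weights and divide by this lower bound. The $r$ tree components then have total mass at most $C^r/r!$.

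*The core.* Fix the pendant trees and the times of the branch nodes. This fixes $L$. Give a core strand of length $i$ the potential $n^{\frac12(1-in^{-1/4})_+}$, and let $\Omega$ be the product of the potentials of the current core strands. As $\Omega=1$ at times $0$ and $1$, we may multiply the weight of each move by $\Omega_{\rm after}/\Omega_{\rm before}$.

At a branch node, this ratio is at most $1$ for a merge and at most $\sqrt n$ for a split. It equals $1$ for a split whose parts both have length at least $n^{1/4}$. The other splits have total weight at most $Ln^{1/4}$. So the modified weights add up to at most $(L+n^{3/4})^2/2$.

For a tree of charge $d$, put $a_d=n^{|d|n^{-1/4}/2}$. Absorptions and emissions contribute at most $a_dL$. Turns contribute at most $dn$ if $d>0$, and at most $a_dL^2/n\le a_dn$ if $d<0$. Since no strand is thin, a turn requires $|d|>K$ or $t\le1/K$. The modified weights thus add up to at most
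$$a_d\,(L+n\chi),\qquad\text{where }\chi=|d|\,\mathbf 1\{|d|>K\text{ or }t\le1/K\}.$$
The product of the $a_d$ over all pendant trees is $e^{o(n)}$, because
$$\sum_{\mathfrak t}|d(\mathfrak t)|\le2(n+KN).\tag{3.5}$$

*Times of the branch nodes.* Let $X=n^2(\sup_{\mathcal U}\|f\|+n^{-1/4})^2/2$. Integrating over these times gives at most
$$\frac{X^{N_{\rm b}}}{N_{\rm b}!}\le\frac{X^{2g}}{(2g)!}\Big(\frac Cn\Big)^{2+2N-2r}.$$

*Pendant trees.* Since $L(0)=L(1)=0$, summation by parts gives
$$\prod_{\mathfrak t}w_t^{d(\mathfrak t)}\cdot\exp\Big(\int L\,\frac{d}{dt}\log w_t\Big)=1.$$
Consider the point process which adds trees chronologically at the bounded rate
$$\big(L(t-)+n\chi\big)\,e^{\phi}\,w_t^d\,\mathsf M^{(n)}_t(d\mathfrak t),$$
where $L$ is truncated to $[0,n]$. Its density is the product of the rates at its points, times the exponential of minus the integrated total rate. This density has integral $1$. By (3.1) and (3.4), the integral over the pendant trees on $\{L/n\in\mathcal U\}$ is therefore at most
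$$\exp\Big(n\sup_{f\in\mathcal U}\int f(\rho_z+\hat\phi)+n\varepsilon_K+o(n)\Big).$$
Here $\varepsilon_K$ bounds the contribution of $\chi$. It tends to $0$ by the exponential decay in (3.4).

*Conclusion.* The factors depending on $N$ and $r$, including $e^{\lambda N}$, add up to at most
$$C\sum_{r\ge0}\ \sum_{N\ge(2r-1)_+}\frac{(Cn^{1/10})^N(Cn^{2})^r}{N!\,r!}=\exp\big(O(n^{11/15})\big).$$
It remains to divide by $h_n$ and to apply Lemma 3.3. $\square$

### 3.4. Proof of Proposition 3.1

First apply Lemma 3.4 with any test path, $\phi=0$, and the ball of radius $2$ around $0$. The bound does not depend on $\lambda$. Taking $\lambda$ large shows that $N/n\to0$ in probability.

By (3.5), w.h.p. $L/n$ then belongs to the set $\mathcal K$ of functions $[0,1]\to[0,1]$ with total variation at most $4$. This set is compact in $L^2$ and does not depend on $K$.

Let $f\in\mathcal K$ differ from $\gamma$. Recall that $1+\log y-y\le0$, with equality only at $y=1$. By Lemma 3.2, there are a test path and a ball around $f$ for which the bound of Lemma 3.4, with $\phi=0$, is negative for all large $K$. If $f=0$, any test path and a small enough ball will do. Finitely many such balls cover $\{f\in\mathcal K:\|f-\gamma\|\geq\delta\}$. This proves the claim on $L$.

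Finally, take $\phi=y\mathbf 1_A$ and the paths $z_\eta$ associated with $\gamma$. As $\eta\to0$, we have $\int\gamma\hat\phi\to(e^y-1)\xi(A)$. Given $\varepsilon>0$, choose $\eta$, then a small ball $\mathcal U$ around $\gamma$, and then $K$ large. Lemma 3.4 gives
$$\mathbb E\big[e^{y\xi_n(A)};\,L/n\in\mathcal U\big]\le\exp\big(n(e^y-1)\xi(A)+\varepsilon n+o(n)\big).$$
Moreover, $L/n\in\mathcal U$ w.h.p. Markov's inequality, with small $y$ of each sign and $\varepsilon<|y|\delta/4$, completes the proof. $\square$

## 4. Local convergence of the factorization graph

We now recover $\mathscr G_n$ from the pendant trees. Let $\mathscr G_n[t]$ be the spanning subgraph formed by the edges with label at most $t$, where all labels are divided by $t$.

### 4.1. Small times

**Proposition 4.1.** *For $0<t<t_1$, the description in Theorem 1.1(i) defines a probability law on finite rooted labelled graphs. The empirical law of the rooted components of $\mathscr G_n[t]$ converges to it in probability.*

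*Proof.* Call *cluster* of a diagram a connected component of its part before time $t$. We view a cluster as a diagram on $[0,t]$, with its own measure $M$. The clusters of $\Gamma_n$ correspond to the components of $\mathscr G_n[t]$.

Let $\mathcal B$ be a Borel set of tree-shaped clusters with outgoing lengths $k_1,\dots,k_r$. These clusters have $v=\sum k_i$ sources. Consider such a cluster inside a pendant tree rooted after $t$. Exactly one of its outgoing strands, say the $i$-th, leads to the root. Removing the cluster leaves:

* a tree with a marked leaf $(k_i,t)$, together with a factor $k_i$ for that strand;
* for each $l\ne i$, a tree of charge $-k_l$ rooted at time $t$.

By (2.5) and Lemma 2.3, the $\xi$-integral of the number of clusters in $\mathcal B$ is therefore
$$M(\mathcal B)\sum_iC_{k_i}(t)\prod_{l\ne i}Z_{k_l}(t).\tag{4.1}$$
If each cluster is weighted by its number of sources, the measure (4.1) has total mass $\int v\,d\xi=1$.

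All but at most $2N$ clusters of $\Gamma'_n$ are clusters of $\Gamma_n$. Apply Proposition 3.1 to trees of bounded size having a prescribed number of clusters in $\mathcal B$. For every $\delta>0$, w.h.p. the number of clusters of $\Gamma_n$ in $\mathcal B$, divided by $n$, is at least (4.1) minus $\delta$. These lower bounds already account for a proportion of the sources arbitrarily close to $1$. They are therefore limits in probability.

Given $\Gamma_n$, distinct clusters have independent uniform twists, so the convergence extends to clusters with twists. Finally, a shape with $j$ edges has no nontrivial automorphism, and hence has $2^j$ distinct orientations. By the bijection of Lemma 2.1, the measure $M$, with uniform twists and a marked source, induces on each planar shape the Lebesgue measure on increasing labels in $[0,t]$. This measure has mass $t^j/j!$, which gives (1.3). $\square$

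### 4.2. Hurwitz moves and percolation

**Lemma 4.2.** *The graph $\mathscr G_n[t]$ has the law of $\mathscr G_n$ with each edge kept independently with probability $t$.*

*Proof.* The Hurwitz move $(\tau,\tau')\mapsto(\tau',\tau'\tau\tau')$ on two consecutive factors is a bijection of the set of genus $g$ factorizations of $\sigma_n$. Given $i_1<\dots<i_j$, a fixed sequence of such moves brings $\tau_{i_1},\dots,\tau_{i_j}$, unchanged, to the first $j$ positions. So this subsequence has the law of $(\tau_1,\dots,\tau_j)$.

In both graphs of the statement, the set of retained indices is independent of the factorization, and its size is binomial. Given this size, the labels are uniform order statistics. $\square$

**Lemma 4.3.** *Let $\mathscr H$ be a random connected, locally finite, rooted labelled graph. Its law is determined by the laws of $\mathscr H\{t\}$ for $t\in(0,t_1)$. The same holds for a pair of such graphs, percolated independently with a common parameter $t$.*

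*Proof.* Let $A$ be a Borel set of labelled balls of radius $R$ with $j$ edges. For a rooted subgraph $H\subset\mathscr H$ belonging to $A$, let $e(H)$ count the other edges of $\mathscr H$ which meet a vertex at $H$-distance less than $R$ from the root. Then
$$\mathbb P\big(B_R(\mathscr H\{t\})\in A\big)=t^j\,\mathbb E\sum_{H\subset\mathscr H,\,H\in A}(1-t)^{e(H)}.\tag{4.2}$$
The expectation is a power series in $1-t$ with nonnegative coefficients, and it is finite for $t\in(0,1]$. So its values on $(0,t_1)$ determine its constant term. Since $e(H)=0$ if and only if $H=B_R(\mathscr H)$, this term is $\mathbb P(B_R(\mathscr H)\in A)$. For a pair of graphs, sum over pairs of subgraphs. $\square$

### 4.3. Proof of Theorem 1.1

We begin with tightness. The degree $D_n$ of a uniform vertex has mean $2m/n\to2\alpha$. Let $D$ be a subsequential limit in law. Apply Lemma 4.2 and Proposition 4.1 to the shape with one edge. For $t<t_1$, this gives
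$$t\,\mathbb E[D]\ \ge\ \mathbb P\big(\mathrm{Bin}(D,t)=1\big)\ \ge\ t\,C_2(t).$$
Now $C_2(0)=z_++z_-+2c=2\alpha$ by (1.2). Letting $t\to0$, we get $\mathbb E[D]\ge\lim\mathbb E[D_n]$. Hence $(D_n)$ is uniformly integrable.

As in [BLS15], this implies tightness. Indeed, uniform integrability shows that a random set of vertices with small expected density has a neighbourhood of small expected density, uniformly in $n$. Iterating this $R$ times, we see that few vertices are within distance $R$ of a vertex of large degree.

Take two independent uniform roots, and let $(\mathscr H^1,\mathscr H^2)$ be a subsequential limit of the two rooted graphs. We allow equal labels in the limit for the moment. By tightness, balls of fixed radius around the two roots are disjoint w.h.p. Percolation is compatible with local convergence. So, by Lemma 4.2 and Proposition 4.1, the clusters $\mathscr H^1\{t\}$ and $\mathscr H^2\{t\}$ are independent for each $t<t_1$, and each has the law described in (i).

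This proves existence in (i), and Lemma 4.3 gives uniqueness. The second part of that lemma shows that $\mathscr H^1$ and $\mathscr H^2$ are independent copies of $\mathscr G$. So the average in (ii) has mean tending to $\mathbb E[F(\mathscr G)]$ and variance tending to $0$. $\square$

## 5. Combinatorial consequences

### 5.1. Local statistics and trajectories

*Proof of Corollary 1.2.* (i) As in (4.2), the probability that $\mathscr G\{t\}$ has shape $H$ is $t^j\,\mathbb E\sum(1-t)^{e}$. The sum is over the rooted subgraphs of shape $H$, and $e$ counts the other edges meeting the subgraph. Divide by $t^j$ and let $t\downarrow0$, using monotone convergence.

(ii) For $0<t<t_1$, this is (1.3) for the shape with no edge. Both sides are analytic on $(0,1]$ and continuous at $0$.

(iii) By (4.2), the labels of $\mathscr G$ are almost surely distinct. So the first $k$ steps of a trajectory depend continuously on the graph, almost surely.

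The trajectories of $\mathscr G_n$ have $2m$ steps in total, so at most $2m/k$ of them have more than $k$ steps. By the neighbourhood estimate of Section 4.3, the probability that one of these starts in $B_R$ tends to $0$ as $k\to\infty$, uniformly in $n$. Both claims now follow from Theorem 1.1. $\square$

### 5.2. Long cycles of the partial products

*Proof of Theorem 1.3.* The strands of a pendant tree $\mathfrak t$ at time $t$ have total length $v(\mathfrak t)$ if the tree is rooted after $t$, and $v(\mathfrak t)-d(\mathfrak t)$ otherwise. By Lemma 2.4, this quantity has $\xi$-integral $1-\gamma(t)$.

Restrict to trees of bounded size and apply Proposition 3.1. All but $O(KN)=o(n)$ strands of $\Gamma_n'$ are strands of $\Gamma_n$. So w.h.p. at least $(1-\gamma(t)-\delta)n$ points lie in cycles of bounded length. This is the required upper bound.

For the lower bound, we may assume that $t\in(t_1,t_2)$ and $K>1/t$. The core strands of $\Gamma_n'$ at time $t$ are then cycles of $\pi_t^{(n)}$ longer than $K$. It suffices to show that $L(t)\ge(\gamma(t)-\delta)n$ w.h.p.

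Choose $\eta>0$ such that $\gamma\geq\gamma(t)-\delta/4$ on $[t,t+\eta]$, and such that the trees rooted in this interval contribute at most $\delta/4$ to $\int v\,d\xi$. Apply Proposition 3.1 to the trees rooted elsewhere. As $\Gamma_n'$ has $n+o(n)$ sources, w.h.p. the trees rooted in $[t,t+\eta]$ contain at most $\delta n/2$ sources, provided that $K$ is large. Since $d\le v$, this gives
$$L(t)\ge L(s)-\delta n/2\qquad\text{for all }s\in[t,t+\eta].$$
By the $L^2$ estimate of Proposition 3.1, w.h.p. some such $s$ satisfies $L(s)\ge(\gamma(s)-\delta/4)n$. The claim follows. $\square$

Finally, all our arguments apply to any solution $\beta$ of (1.2). By Theorem 1.3, the function $\gamma$ does not depend on this choice. Since $\beta=4\theta/\|\gamma\|^2$ by Lemma 3.2, the solution is unique.
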